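\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\dc}{\operatorname{dc}}
\newcommand{\A}{\mathcal{A}}

\title{Register Games without Induction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lehtinen and Boker proved that a finite parity game with at most $z$
vertex-disjoint cycles has register-index at most $1+\log z$. This theorem is
behind their quasi-polynomial algorithm for parity games and their
quasi-polynomial translation of alternating parity word automata into weak
automata.

We give a direct proof. The register to be chosen at each position is given by
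an explicit formula, and one application of the pigeonhole principle shows that
this choice wins. The induction, the defensive strategies and the case analysis
of earlier proofs are not needed. The same argument bounds the number of bad
outputs in a play, and we derive the algorithm and the translation from it.
\end{abstract}

\maketitle

\section{Introduction}

In a parity game, Eve and Adam build an infinite walk in a graph whose positions
carry integer priorities. The parity of the highest priority that keeps
recurring decides the winner: even for Eve, odd for Adam.

Calude, Jain, Khoussainov, Li and Stephan~\cite{CJKLS17} showed in 2017 that
these games can be solved in quasi-polynomial time, and Jurdzi\'nski and
Lazi\'c~\cite{JL17} soon found a second such algorithm. A third, due to
Lehtinen~\cite{Leh18}, rests on a structural fact: the winner can use a few
registers to rewrite the priorities of the play, as it unfolds, into a range of
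logarithmic size. Recent preprints report polynomial-time algorithms obtained by
other methods (see~\cite{Com26} and the references there), but register games
have uses beyond solving games, in automata translations~\cite{BL18} and in the
index problem~\cite{IL25}. The central theorem about them is that of Lehtinen
and Boker~\cite[Theorem~4.2]{LB20}: if a finite parity game has at most $z$
vertex-disjoint cycles, then its \emph{register-index} is at most $1+\log z$.
This article gives a short proof of that theorem.

\subsubsection*{The logarithmic bound}
Fix a positional winning strategy and discard the moves it does not use. At a
position $v$, take the strongly connected component of $v$ among the positions
of no greater priority, count its disjoint cycles, and choose the register whose
index is the number of binary digits of this count. This wins because two
subsets of a component, each holding more than half as many disjoint cycles as
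the component does, must meet. The complete argument is in
Section~\ref{sec:bound}, and the only result it cites is positional determinacy.

\subsubsection*{Algorithms and automata}
The proof also shows that a register gives at most one bad output per position
until a higher register is chosen. This turns a parity game with $n$ positions
into a safety game of size $2^{O((\log n)^2)}$, a bound first obtained from
register games by Parys~\cite{Par20}. We also recover the results
of~\cite{LB20} on translating alternating parity word automata into weak
automata and on the logarithmic collapse of the index hierarchy.

\subsubsection*{Earlier proofs}
The proofs we know of~\cite{Leh18,LB20,Par20,DJT20} assemble a strategy
recursively from strategies on subgames, under an induction hypothesis
strengthened to control what the registers contain when a subgame is entered.
We keep their nested subgames and their halving argument. Our contribution is
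the explicit choice of register, together with Lemma~\ref{lem:close}, which
verifies it without induction. Section~\ref{sec:other} gives a closer
comparison.

\section{Parity Games}

Graphs are directed and logarithms are in base $2$. A \emph{closed walk} has at
least one edge, ends where it starts, and may repeat positions. A
\emph{segment} of a walk is a contiguous part of it with at least one edge. For
a set $X$ of positions, its \emph{dc-size} $\dc(X)$ is the largest number of
vertex-disjoint cycles within $X$. The dc-size of a graph is that of its set of
positions.

\begin{defi}[Parity game]
A finite parity game is a finite graph in which every position $v$ has a
successor, an owner (Eve or Adam) and a priority $\Omega(v)\in\mathbb{N}$. The
owner of the current position selects the next one, and the resulting infinite
walk is a \emph{play}. Even priorities \emph{favour} Eve and odd priorities
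favour Adam. A play is won by the player favoured by the highest priority that
occurs in it infinitely often. A strategy is \emph{positional} if its moves
depend only on the current position.
\end{defi}

\begin{thm}[Positional determinacy~\cite{EJ91,Mos91}]
From each position of a parity game, either Eve or Adam wins with a positional
strategy.
\end{thm}

The \emph{priority of a finite walk} is the highest priority on it, both ends
included. Let $\sigma$ be a positional strategy with which player $P$ wins from
$v_0$. Its \emph{strategy graph} consists of the positions and edges that occur
in plays from $v_0$ that follow $\sigma$. The priority of every closed walk in
this graph favours $P$, since the opponent can reach the walk and repeat it
forever.

\section{Register Games}

We recall the game of~\cite[Definition~3.1]{LB20}, and record how its outputs
depend on the underlying play.

\begin{defi}[Register game]\label{def:reg}
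The \emph{$k$-register game} on a parity game has registers $r_0,\dots,r_k$,
which are controlled by one of the two players. In a turn at position $v$, this
player \emph{chooses} a register $i\in[0..k]$. The choice \emph{tests} the value
$\max(r_i,\Omega(v))$, and then updates the registers:
\[
r_j:=0\quad(j<i),\qquad r_i:=\Omega(v),\qquad
r_j:=\max(r_j,\Omega(v))\quad(j>i).
\]
The owner of $v$ then moves to a successor. If the tested value is odd, the
\emph{output} of the turn is $2i+1$. If it is even, the output is $2i$ when Eve
controls the registers and $2i+2$ when Adam does. The play is won by the player
favoured by the highest output that occurs infinitely often.
\end{defi}

\begin{defi}[Register-index]
The \emph{register-index} of a parity game is the least $k$ such that, from
every position, the winner of the parity game also wins the $k$-register game
when in control of the registers.
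\end{defi}

The initial contents of the registers will play no role. For a play
$v_0v_1\dots$ in which $P$ controls the registers, two facts follow at once from
Definition~\ref{def:reg}.
\begin{itemize}
\item[(a)] $P$ wins if and only if, for the highest register chosen infinitely
often, all but finitely many tests favour $P$.
\item[(b)] If register $i$ is chosen at turns $s<t$, and only lower registers
are chosen in between, then the value tested at turn $t$ is the priority of the
segment $v_s\dots v_t$.
\end{itemize}
They give the easy direction of the link between the two games, which we need
only for the applications.

\begin{lem}\label{lem:sound}
If the player in control of the registers wins a play of the register game,
then that player wins the underlying play of the parity game.
\end{lem}

\begin{proof}
Let $i$ be the highest register chosen infinitely often, and $p$ the highest
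priority that occurs infinitely often. The choices of $i$ cut a suffix of the
play into segments, infinitely many of which have priority $p$. By~(b), register
$i$ tests $p$ infinitely often. By~(a), $p$ favours the player in control.
\end{proof}

\section{Register Games on Finite Arenas}

\subsection{The logarithmic bound}\label{sec:bound}

Throughout this subsection, $H$ is a finite graph with priorities. We first
attach a register to each of its positions.

\begin{defi}[Rank]
Let $C(v)$ be the strongly connected component of $v$ in the subgraph of $H$
induced by the positions of priority at most $\Omega(v)$. The \emph{rank} of $v$
is the least $i\geq 0$ such that $\dc(C(v))<2^i$.
\end{defi}

The next lemma is the heart of the proof. It involves neither players nor
parity.

\begin{lem}\label{lem:close}
Let $W$ be a closed walk in $H$ and let $i$ be the highest rank on $W$. Then
$i\geq1$, and every segment of $W$ whose two ends have rank $i$ has the same
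priority as some closed walk in $H$.
\end{lem}

\begin{proof}
Let $u$ be a position of highest priority on $W$. For each $x$ on $W$, the set
$W\cup C(x)$ is strongly connected, contains $u$, and has no priority above
$\Omega(u)$, so it lies in $C(u)$. Hence $u$ has the highest rank $i$, and
$i\geq 1$ because $W$ contains a cycle.

Let the segment lead from $v$ to $w$. Each of $C(v)$ and $C(w)$ contains
$2^{i-1}$ disjoint cycles. Both lie in $C(u)$, which does not contain $2^i$
disjoint cycles, so they intersect. We can therefore walk from $w$ back to $v$
inside $C(v)\cup C(w)$, where no priority exceeds $\max(\Omega(v),\Omega(w))$.
This closes the segment without changing its priority.
\end{proof}

\begin{lem}\label{lem:tests}
Suppose that $H$ has $n$ positions and that the priority of every closed walk in
$H$ favours $P$. Along an infinite walk in $H$, choose at each position the
register given by its rank. Then in any interval of turns, finite or infinite,
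in which no register above $i$ is chosen, at most $n$ tests of register $i$ go
against $P$.
\end{lem}

\begin{proof}
Suppose that, within the interval, register $i$ is chosen twice at the same
position, at turns $s<t$. Then $v_s\dots v_t$ is a closed walk whose highest
rank is $i$. By~(b), the value tested at turn $t$ is the priority of the segment
of this walk that runs from the preceding choice of $i$ to turn $t$. By
Lemma~\ref{lem:close}, it is the priority of a closed walk, so it favours $P$.
Thus only the first test at each position can go against $P$.
\end{proof}

\begin{thm}[{\cite[Theorem~4.2]{LB20}}]\label{thm:main}
A finite parity game of dc-size $z$ has register-index at most
$1+\lfloor\log z\rfloor$.
\end{thm}

\begin{proof}
Let $P$ win from $v_0$ with a positional strategy $\sigma$, and let $H$ be its
strategy graph. As $H$ has dc-size at most $z$, its ranks are at most
$1+\lfloor\log z\rfloor$. Let $P$ move according to $\sigma$ and always choose
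the rank of the current position. If $i$ is the highest register chosen
infinitely often in a play, then from some turn on no higher register is chosen.
By Lemma~\ref{lem:tests}, only finitely many tests of register $i$ go against
$P$, and by~(a), $P$ wins.
\end{proof}

\begin{exa}
Take two positions $a,b$ of priority $0$, each with a self-loop, and add a cycle
$a\to x\to b\to y\to a$ with $\Omega(x)=1$ and $\Omega(y)=2$. The ranks of
$x,a,b,y$ are $0,1,1,2$. Going from $a$ to $b$ makes register $1$ test an odd
value, but this cannot be repeated without visiting $y$, where register $2$ is
chosen.

Now take a position $h$ of priority $0$ with cycles $h\to x_j\to y_j\to h$ for
$j\in[1..m]$, where $\Omega(x_j)=2j-1$ and $\Omega(y_j)=2j$. The sets $C(y_j)$
form a chain and all have dc-size $1$. So every $y_j$ has rank $1$ and the other
positions have rank $0$, however large $m$ is.
\end{exa}

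\begin{rem}
The proof in~\cite{LB20} treats the two players symmetrically, as does
Definition~\ref{def:reg}. However, the sentence of~\cite{LB20} that defines
Adam's game tests $r_i$ rather than $\max(r_i,\Omega(v))$.
Theorem~\ref{thm:main} also holds under this literal reading. At a position $v$
of rank $j$, let Adam choose register $j$ if $r_j\geq\Omega(v)$, and register
$0$ otherwise. The two readings then agree whenever he chooses a nonzero
register.

Consider a play from the point where it visits only positions that recur
infinitely often, and let $x$ be one of these with the highest rank $i$. They
contain a cycle, so $i\geq1$. No register above $i$ is chosen any more. Register
$i$ is chosen infinitely often: otherwise a late visit to $x$ would leave
$r_i\geq\Omega(x)$ for good, and the next visit would choose it. A segment
between consecutive choices of $i$ has both ends of rank $i$, and continuing the
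play extends it to a closed walk of highest rank $i$. By Lemma~\ref{lem:close}
its priority is odd, so Adam wins by (a) and~(b).
\end{rem}

\subsection{Solving parity games}

Since Lemma~\ref{lem:tests} bounds the number of bad tests, we can count them,
as Parys does~\cite{Par20}, and avoid calling another parity game solver.

\begin{cor}[Also~\cite{CJKLS17,JL17,Par20}]
Parity games with $n$ positions can be solved in time $2^{O((\log n)^2)}$.
\end{cor}

\begin{proof}
After the usual renumbering, the priorities lie in $[0..n]$. Let
$k=1+\lfloor\log n\rfloor$. Add counters $c_0,\dots,c_k$, initially $0$, to the
$k$-register game controlled by Eve. Choosing register $i$ resets $c_j$ to $0$
for all $j<i$, and increments $c_i$ if the tested value is odd. Eve's objective
is now to keep every counter at most $n$.

If she wins the parity game, then by Lemma~\ref{lem:tests} the strategy of
Theorem~\ref{thm:main} achieves this. Conversely, if the counters stay bounded,
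then the highest register chosen infinitely often has finitely many odd tests,
so she wins the underlying play by~(a) and Lemma~\ref{lem:sound}. The two games
therefore have the same winner. The new one is a safety game of size $n^{O(k)}$,
which backward reachability solves in linear time.
\end{proof}

\section{Register Games and Alternating Automata}

The results of~\cite{LB20} on automata also follow from Lemma~\ref{lem:tests}.
We fix notation, add registers to an automaton, and then specialise to words.

\subsection{Automata with registers}

An \emph{alternating parity automaton} $\A$ has a finite alphabet $\Sigma$, a
set $Q$ of $n$ states, an initial state $\iota$, priorities
$\Omega:Q\to[0..n]$, and for each state $q$ and letter $a$ a positive Boolean
formula $\delta(q,a)$ over the atoms $\Diamond q'$ and $\Box q'$, for $q'\in Q$.
It is \emph{weak} if mutually reachable states have priorities of the same
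parity. Its \emph{size} is the largest of the numbers of letters, states,
priorities and subformulas of $\delta$.

The input is a $\Sigma$-labelled graph without dead ends, with an initial vertex
$s_0$. Finite inputs are \emph{Kripke structures}, and infinite paths are
\emph{words}. The \emph{acceptance game} starts at $(s_0,\iota)$ and proceeds in
rounds. From $(s,q)$, the players descend through $\delta(q,a)$, where $a$ is
the label of $s$, with Eve resolving disjunctions and Adam conjunctions. At an
atom $\Diamond q'$ Eve picks a successor $s'$ of $s$, and at $\Box q'$ Adam
does. The next round starts at $(s',q')$. The position $(s,q)$ has priority
$\Omega(q)$, and intermediate positions have priority $0$. The input is accepted
if Eve wins.

The following is a variant of the automaton of~\cite[Section~5]{LB20}, with one
choice of register per round.

\begin{defi}
The automaton $\A_k$ has states
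$(q,\bar r,o)\in Q\times[0..n]^{k+1}\times[0..2k+1]$, where the priority of
$(q,\bar r,o)$ is $o$. Its initial state is $(\iota,\bar 0,0)$. Its transition
from $(q,\bar r,o)$ on a letter $a$ is
\[
\bigvee_{i=0}^{k}\delta(q,a)\bigl[\,q'\mapsto(q',\bar r^{(i)},o^{(i)})
\text{ for all }q'\in Q\,\bigr],
\]
where $\bar r^{(i)}$ and $o^{(i)}$ are the register contents and the output that
result when Eve, with contents $\bar r$, chooses register $i$ at priority
$\Omega(q)$.
\end{defi}

A \emph{feedback vertex set} of a graph is a set of vertices that meets all of
its cycles. The next theorem is the logarithmic collapse
of~\cite[Theorem~5.11]{LB20}, with the same parameter $k$.

\begin{thm}\label{thm:aut}
Let $\A$ have $n$ states, let $f\geq1$, and let $k=1+\lfloor\log (fn)\rfloor$.
Then $\A_k$, which has $2k+2$ priorities, agrees with $\A$ on every Kripke
structure $S$ whose strongly connected components each have a feedback vertex
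set of size at most $f$.
\end{thm}

\begin{proof}
The acceptance game of $\A_k$ is that of $\A$, except that Eve also chooses a
register at the start of each round and the outputs decide the winner. If she
wins it, then by Lemma~\ref{lem:sound} she wins the acceptance game of $\A$ by
making the same moves and keeping the registers in her memory.

Conversely, let $\sigma$ be a positional winning strategy for Eve in the
acceptance game of $\A$ on $S$. Let $H$ consist of the pairs $(s,q)$ reachable
under $\sigma$, with an edge wherever one round following $\sigma$ can lead from
one pair to another. As in any strategy graph, all closed walks in $H$ have even
priority. Each set $C(x)$ projects into a single strongly connected component of
$S$. If $F$ is a feedback vertex set of that component with $|F|\leq f$, then
every cycle in $C(x)$ meets $F\times Q$. Hence $\dc(C(x))\leq fn<2^k$, and all
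ranks are at most $k$. By Lemma~\ref{lem:tests} and~(a), Eve wins the acceptance
game of $\A_k$ by following $\sigma$ and choosing ranks.
\end{proof}

\subsection{Word automata}

Like~\cite{LB20}, we finish with two classical facts. First, the word languages
of alternating parity automata are $\omega$-regular, and two $\omega$-regular
languages with the same ultimately periodic words are equal~\cite{Buc62}.
Second, an alternating parity word automaton with $m$ states, $c$ priorities and
size $e$ has an equivalent alternating weak automaton with $m^{O(c)}$ states and
size $e\cdot m^{O(c)}$~\cite{KV98}.

\begin{cor}[{\cite[Theorem~5.10]{LB20}}]
An alternating parity word automaton with $n$ states and size $e$ has an
equivalent alternating weak automaton with $2^{O((\log n)^3)}$ states and size
$2^{O((\log e)^3)}$.
\end{cor}

\begin{proof}
An ultimately periodic word is the unfolding of a Kripke structure with a single
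cycle. By Theorem~\ref{thm:aut} with $f=1$, the automata $\A$ and $\A_k$, for
$k=1+\lfloor\log n\rfloor$, agree on such words, and hence on all words. The
automaton $\A_k$ has $m=n(n+1)^{k+1}(2k+2)=2^{O((\log n)^2)}$ states, $O(\log n)$
priorities and size $O(kme)$. The translation of~\cite{KV98} now gives both
bounds, since $n\leq e$.
\end{proof}

Daviaud, Jurdzi\'nski and Lehtinen~\cite{DJL19} obtain a smaller weak automaton
using universal trees.

\section{Other Proofs of the Bound}\label{sec:other}

The closest earlier argument is that of Lehtinen and Boker~\cite{LB20}, which
refines~\cite{Leh18}. It removes the highest priorities, obtains by induction a
strategy for each remaining strongly connected component, and combines these
strategies in three cases, according to how many registers the components need.
When a component shares its top register with the enclosing game, a merely
winning strategy is not enough, as it might give one bad output each time the
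component is entered. The induction is therefore carried out for
\emph{defensive} strategies, whose top register gives no bad output if it starts
with a large even value. Lemma~\ref{lem:close} removes this difficulty by
treating the whole segment between two tests at once, whichever components it
enters or leaves.

Parys~\cite{Par20} works with the original register mechanism of~\cite{Leh18}
and bounds the registers in terms of the number of positions. He makes the tree
of nested components explicit and proves a four-part statement by induction over
it. One part bounds the number of bad outputs, and Lemma~\ref{lem:tests} is the
counterpart of that bound here.

Daviaud, Jurdzi\'nski and Thejaswini~\cite{DJT20} construct defensive strategies
by induction on attractor decompositions, and already observe that the choice of
register can depend on the position alone. They prove more than the logarithmic
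bound: they characterise the number of registers needed by a Strahler number.
Our argument does not give this characterisation, and ranks can exceed the
register-index.

Finally, grouping nested sets by the logarithm of their size, so that the sets
of top rank cannot be disjoint, is a familiar device. It underlies the
logarithmic bound on Strahler numbers and the heavy paths of Sleator and
Tarjan~\cite{ST83}.

\section{Conclusions}

The logarithmic bound on the register-index comes down to one statement about
graphs with priorities: between two positions of top rank on a closed walk,
there is a way back that sees no priority higher than theirs. Choosing registers
by rank therefore makes the top register eventually test only priorities of
closed walks, and in a strategy graph all of these favour the winner.

\end{document}
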